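\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\AJ}{\mathrm{AJ}_p}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tch}{\widetilde{\mathrm{ch}}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hphi}{\widehat{\phi}}

\begin{document}
\title{\bf Genus One Gromov-Witten Cycles are Tautological in Continuous \'Etale Cohomology}
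\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the genus one Gromov-Witten cycles of every smooth projective variety over a number field are tautological in continuous $p$-adic \'etale cohomology, for every prime $p$. Hence the Bloch-Beilinson conjecture implies that they are tautological in the Chow ring, as a speculation of Pandharipande predicts.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $X$ be a smooth projective variety over a field $K\subset\C$, and let $\beta$ be a curve class. For $\gamma_i\in\CH^*(X)$ and $a_i\geq 0$, the forgetful map $\epsilon:\Mb_{g,n}(X,\beta)\to\Mb_{g,n}$ defines the \emph{Gromov-Witten cycle}
\begin{equation}\label{GW}
\Omega=\epsilon_*\Big(\prod_{i=1}^n\psi_i^{a_i}ev_i^*(\gamma_i)\cap[\Mb_{g,n}(X,\beta)]^{vir}\Big)\in\CH^*(\Mb_{g,n}).
\end{equation}

Levine and Pandharipande \cite{LP} suggested that virtual classes always push forward to tautological classes in cohomology. This is known, with insertions, for toric varieties and homogeneous spaces \cite{GP}, for curves \cite{FP}\cite{Jd}, and for many complete intersections \cite{ABPZ}\cite{MR}. In 2010, Pandharipande asked the same question in the Chow ring for varieties over $\overline{\Q}$. We consider its form with insertions.

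\begin{conjecture}[see the introduction of \cite{MR}]\label{conj}
If $K$ is a number field, then the cycles (\ref{GW}) lie in the tautological subring of $\CH^*(\Mb_{g,n})$.
\end{conjecture}

\begin{remark}
Conjecture \ref{conj} holds for toric varieties and homogeneous spaces \cite{GP}. Maulik and Ranganathan \cite{MR} proved it, with ambient insertions, for complete intersections in products of projective spaces and in many toric varieties. These proofs need a torus action or a degeneration of $X$.
\end{remark}

Let $g=1$. By a theorem of Petersen \cite{Pe}, each $z\in\CH^c(\Mb_{1,n})$ is homologous to a unique tautological cycle $z^{taut}$. So the first obstruction to $z$ being tautological is the $p$-adic Abel-Jacobi invariant
\[\AJ(z-z^{taut})\in H^1\big(K,H^{2c-1}(\Mb_{1,n,\overline K},\Q_p(c))\big).\]
The odd cohomology of $\Mb_{1,n}$ comes from cusp forms, and it is nonzero for $n\geq 11$. Using Heegner cycles, Canning, Kong, Pandharipande, Petersen, Pixton and Schmitt (\cite{CKP}, Section 6) exhibited non-tautological cycles in genus one which are defined over $\Q$. Thus even in genus one, Conjecture \ref{conj} requires a property which distinguishes virtual classes from other cycles.

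Our main result holds without any assumption on the target.

\begin{theorem}\label{main}
Let $K\subset\C$ be a finitely generated field, $X$ a smooth projective variety over $K$, and $\Omega\in\CH^c(\Mb_{1,n})$ a genus one Gromov-Witten cycle of $X$. Then for every prime $p$,
\[\AJ(\Omega-\Omega^{taut})=0.\]
If $K$ is a number field, then $\Omega$ and $\Omega^{taut}$ have the same class in the continuous \'etale cohomology $H^{2c}_{cont}(\Mb_{1,n,K},\Q_p(c))$.
\end{theorem}

The Bloch-Beilinson conjecture, in the $p$-adic form of \cite{J2}, Conjecture 9.15, states that $\AJ$ is injective on homologically trivial cycles of a smooth projective variety over a number field. Applying it to a smooth projective variety which dominates $\Mb_{1,n}$, we obtain

\begin{corollary}
The Bloch-Beilinson conjecture for a single prime $p$ implies Conjecture \ref{conj} for $g=1$ and all $X$.
\end{corollary}

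\begin{remark}
We do not prove the equality $\Omega=\Omega^{taut}$ in the Chow ring unconditionally. If $X$ is an elliptic curve and the $\gamma_i$ are points, that equality says that all $\overline{\Q}$-points of $\M_{1,n}$ are rationally equivalent in $\Mb_{1,n}$. This is already an open case of the Bloch-Beilinson conjecture (\cite{PS}, Speculation 1.3).
\end{remark}

Let us outline the proof. Let $E\to S$ be the universal elliptic curve over a modular curve, and let $W=E^{n-1}$ be its fiber power. A cycle $z$ on $\Mb_{1,n}$ induces a cycle $R(z)$ on $W$. For $N=p^s$, let $\hphi:E\to A$ be the universal cyclic isogeny of degree $N$. It lives over a finite cover of $S$ and carries a cycle $Z$ on $W$ to a cycle $\hphi_*Z$ on $W_N=A^{n-1}$. The details are in Section \ref{modular}.

\begin{definition}\label{adm}
A class $Z\in\CH_D(W)$ is \emph{admissible} if there is an integer $\kappa\neq0$ such that, for all $N=p^s$ with $s\geq1$, the class $\kappa N^{1-D}\hphi_*Z$ is represented by a cycle on $W_N$ with integer coefficients.
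\end{definition}

The geometric step is

\begin{theorem}\label{thmA}
If $\Omega$ is a genus one Gromov-Witten cycle, then $R(\Omega)$ is admissible.
\end{theorem}

To prove it, we push forward a $K$-theory class from an auxiliary space of maps of class $N\beta$. The result is integral by construction. On the other hand, the class is chosen so that only unramified $N$-fold covers of maps of class $\beta$ contribute to the fixed point formula, and their contribution has the denominator $N^{D-1}$.

So one cycle satisfies infinitely many congruences. The arithmetic step shows that they leave no room for an Abel-Jacobi invariant.

\begin{theorem}\label{thmB}
Let $z\in\CH^c(\Mb_{1,n})$ be homologically trivial. Suppose that $R(z)$ is admissible, and that $\AJ(z)$ pulls back to zero under the gluing map of each boundary divisor. Then $\AJ(z)=0$.
\end{theorem}

Theorem \ref{main} then follows by induction on $n$.

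The link between cyclic symmetry and Adams operations goes back to Atiyah \cite{At} and Nori \cite{No}. Givental and Tonita \cite{GT}\cite{Gi} used it, together with Kawasaki's formula, to describe multiple covers in quantum $K$-theory, and our fixed point computation is of the same kind. Lemma \ref{ihara} is a variant of the lemmas of Ihara and of Ash-Stevens \cite{AS}.

Section \ref{prel} collects the known results which we use. Section \ref{proof} contains the proofs of the three theorems, apart from one topological lemma which is proven in Appendix A. Section \ref{further} discusses the limits of the method.

\section{Preliminaries}\label{prel}
Throughout, $K\subset\C$ is finitely generated, $\overline K$ is its algebraic closure in $\C$, $\Gal_K=\Gal(\overline K/K)$, and $p$ is a fixed prime. Chow groups are taken over $K$ with rational coefficients. They inject into the Chow groups over $\C$. Curve classes are taken modulo torsion.

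It suffices to prove Theorem \ref{main} over a finite extension of $K$. So we assume that $\Gal_K$ fixes all curve classes of $X$. We also fix a prime $q\geq3$ with $q\neq p$, and assume that $K$ contains the $q$th roots of unity.

\subsection{Tautological cycles in genus one}
By \cite{Pe}, the tautological Chow ring of $\Mb_{1,n}$ is spanned by the classes of closed strata, and the cycle map identifies it with $H^{even}(\Mb_{1,n},\Q)$. This defines the linear map $z\mapsto z^{taut}$.

For $I\subset\{1,\ldots,n\}$ with $|I|\geq2$, we have the gluing map
\[\xi_I:\Mb_{1,n-|I|+1}\times\Mb_{0,|I|+1}\longrightarrow\Mb_{1,n}.\]
For $\delta\in\CH^*(\Mb_{0,|I|+1})$, let $\partial_{I,\delta}(z)$ be the push-forward of $\xi_I^*(z)\cdot\delta$ to the first factor. The same operator acts on cohomology.

\begin{lemma}\label{split}
The operator $\partial_{I,\delta}$ preserves tautological cycles, and it takes a Gromov-Witten cycle of $X$ to a sum of Gromov-Witten cycles of $X$.
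\end{lemma}
\begin{proof}
The first statement is standard. By the splitting axiom \cite{Be}, $\partial_{I,\delta}(\Omega)$ is a sum over $\beta_1+\beta_2=\beta$ of genus one cycles (\ref{GW}) of class $\beta_1$. The markings outside $I$ keep their insertions, and the new marking $\bullet$ has the insertion
\[ev_{\bullet*}\Big(\epsilon^*\delta\cdot\prod_{i\in I}\psi_i^{a_i}ev_i^*(\gamma_i)\cap[\Mb_{0,I\cup\bullet}(X,\beta_2)]^{vir}\Big)\in\CH^*(X).\qedhere\]
\end{proof}

\subsection{Abel-Jacobi invariants}
For a smooth variety $Y$ over $K$, Jannsen \cite{J1} constructed cycle classes in $H^{2c}_{cont}(Y,\Z_p(c))$ and a spectral sequence
\begin{equation}\label{HS}
H^i\big(K,H^j(Y_{\overline K},\Z_p(c))\big)\Longrightarrow H^{i+j}_{cont}(Y,\Z_p(c)).
\end{equation}
An integral cycle whose class in $H^{2c}(Y_{\overline K},\Z_p(c))$ vanishes therefore has an invariant $\AJ$ in $H^1(K,H^{2c-1}(Y_{\overline K},\Z_p(c)))$. These constructions commute with pull-back and proper push-forward. With coefficients in $\Q_p$, they apply to rational cycles and to the stacks $\Mb_{g,n}$.

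\subsection{Modular curves}\label{modular}
Let $S$ be the geometrically connected affine modular curve over $K$ of full level $q$, and let $E\to S$ be the universal curve. The fundamental group $\Gamma=\Gamma(q)$ of $S(\C)$ is dense in $SL_2(\Z_p)$.

Let $\M^{rt}_{1,n}\subset\Mb_{1,n}$ be the locus of curves with a smooth component of genus one. Contracting the rational components and taking the first marking as origin, we get a proper birational map
\[\M^{rt}_{1,n}\times_{\M_{1,1}}S\longrightarrow W=E^{n-1}.\]
We define $R$, on cycles and on cohomology, to be the pull-back from $\Mb_{1,n}$ to the source of this map followed by the push-forward to $W$.

For $N=p^s$, let $S_N\to S$ be the finite \'etale cover which parametrizes cyclic isogenies $\hphi:E\to A$ of degree $N$. It is geometrically connected. Let $\phi:A\to E$ be the dual isogeny and $G=\ker\phi$. Then $G$ is cyclic of order $N$ and $\hphi\phi=N$. Put $W_N=A^{n-1}$. We write $\hphi_*$ for the pull-back from $W$ to $W\times_SS_N$ followed by the push-forward to $W_N$.

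For even $k\geq0$, set
\[H_{k,N}=H^1\big(S_{N,\overline K},\,\Sym^k(T_pA)(1-k/2)\big)\otimes\Q_p,\]
where $T_p$ is the Tate module. Let $\Lambda_{k,N}\subset H_{k,N}$ be the image of the integral cohomology. Pull-back and $\Sym^k(T_p\hphi)$ define a $\Gal_K$-equivariant map
\[\alpha_N:H_{k,1}\longrightarrow H_{k,N}.\]

Choose a prime $\ell\nmid pq$ which splits completely in the number field $K\cap\overline{\Q}$. In particular $\ell\equiv1\pmod q$. Choose $F\in\Gal_K$ whose image in $\Gal(\overline{\Q}/\Q)$ is a geometric Frobenius at $\ell$. We use two facts from \cite{De1}\cite{De2}, for $k>0$.
\begin{itemize}
\item[(M1)] The eigenvalues of $F$ have absolute value $\ell^{-1/2}$ on the parabolic part of $H_{k,N}$, and $\ell^{k/2}$ on the quotient by it.
\item[(M2)] The operator $\ell F+F^{-1}$ on $H_{k,N}$ commutes with $\Gal_K$. Indeed, by the Eichler-Shimura relation it is $\ell^{-k/2}$ times the Hecke operator at $\ell$.
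\end{itemize}

Now let $c+D=n=\dim W$. The closure of the monodromy group of $T_pA$ contains $-1$, which acts by $-1$ on the odd cohomology of the fibers of $W_N\to S_N$. Since $S_N$ is an affine curve, the Leray spectral sequence gives the following two statements.
\begin{itemize}
\item[(L1)] The torsion of $H^{2c}(W_{N,\overline K},\Z_p)$ is killed by $2$. For it is a quotient of the monodromy invariants in the degree $2c-1$ cohomology of a fiber with coefficients in $\Q_p/\Z_p$.
\item[(L2)] By Poincar\'e duality on the fibers,
\[H^{2c-1}(W_{N,\overline K},\Z_p(c))=H^1\Big(S_{N,\overline K},\,\textstyle\bigwedge^{2D}\big(T_pA^{\oplus(n-1)}\big)(1-D)\Big).\]
\end{itemize}
The representation $\bigwedge^{2D}((\Q^2)^{\oplus(n-1)})$ of $GL_2$ is a direct sum of representations $\Sym^{k_\iota}\otimes\det^{D-k_\iota/2}$ with $k_\iota$ even. We fix projections to these summands and scale them to be integral. By (L2) and the Weil pairing, they induce maps
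\[\pr_\iota:H^{2c-1}(W_{N,\overline K},\Z_p(c))\longrightarrow\Lambda_{k_\iota,N}.\]
An isogeny of degree $N$ multiplies the Weil pairing by $N$. So
\begin{equation}\label{scale}
\pr_\iota\circ\hphi_*=N^{D-k_\iota/2}\,\alpha_N\circ\pr_\iota.
\end{equation}

\subsection{Virtual Kawasaki formula}
Let $\X$ be a separated Deligne-Mumford stack over $\C$ with a perfect obstruction theory. Assume that its coarse space is quasi-projective, and that it has a vector bundle on which all stabilizers act faithfully. Then $\X$ embeds in a smooth stack of the same kind and has the resolution property \cite{Kr}.

On the inertia stack $I\X$, a vector bundle $V$ from $\X$ splits into eigenbundles $V_\zeta$ of the universal automorphism. We put $\tch(V)=\sum_\zeta\zeta\,\ch(V_\zeta)$, which defines a ring homomorphism on $K^0(\X)$. The virtual tangent complex splits into a fixed part $T^{f}$ and a moving part $T^{m}$, and $T^f$ defines $[I\X]^{vir}$.

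Let $w:\X\to Y$ be a proper map to a smooth quasi-projective variety, and let $V\in K^0(\X)$. Then in $\CH_*(Y)\otimes\C$ we have
\begin{equation}\label{KRR}
\ch\big(w_*(V\otimes\mathcal O^{vir})\big)\,\mathrm{td}(Y)=w_*\left(\frac{\tch(V)\,\mathrm{td}(T^f)}{\tch\big(\lambda_{-1}(T^m)^\vee\big)}\cap[I\X]^{vir}\right).
\end{equation}
This is the Riemann-Roch theorem of To\"en \cite{To}, combined with the formula of Ravi and Sreedhar for the Riemann-Roch class of $\mathcal O^{vir}$ (\cite{RS}, Corollary 1.4). The case where $Y$ is a point is due to Tonita \cite{Tn}.

\section{Proof of main theorem}\label{proof}
Part I proves Theorem \ref{thmA}. Part II proves Theorem \ref{thmB} and deduces Theorem \ref{main}.

\subsection{Part I}
We may assume that each $\gamma_i$ is homogeneous. Put
\[v=c_1(T_X)\cdot\beta+n,\qquad c_i=a_i+\mathrm{codim}\,\gamma_i,\qquad D=v-\sum_ic_i.\]
Then $\Omega$ has dimension $D$ and codimension $c=n-D$. We may assume $0\leq D\leq n$.

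We start with the auxiliary space. For $N=p^s$, let $\mathcal R_N$ be the stack of tuples $(b,C,x,f,r)$, where
\begin{itemize}
\item[(i)] $b$ is a point of $S_N$;
\item[(ii)] $(C,x,f)$ is a genus one stable map to $X$ of class $N\beta$, with markings $x_{ij}$ for $1\leq i\leq n$, $1\leq j\leq N$;
\item[(iii)] $r:C\to A_b$ is a morphism of degree one with $\sum_jr(x_{1j})=0$.
\end{itemize}
So $C$ consists of a smooth genus one component, on which $r$ is an isomorphism, and of trees of rational curves attached to it. We call them the \emph{core} and the \emph{tails}.

The map $r$ is an isomorphism of elliptic curves from the core to $A_b$, followed by a translation by some point $t$, and condition (iii) prescribes $Nt$. So $\mathcal R_N$ is finite \'etale over the open part of $\Mb_{1,nN}(X,N\beta)$ lying above $\M_{1,1}$, and we pull back the obstruction theory. The sums $w_i=\sum_jr(x_{ij})$ define a proper map
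\[w=(w_2,\ldots,w_n):\mathcal R_N\longrightarrow W_N.\]
For $N=1$, the definition of $R$ gives
\begin{equation}\label{ROmega}
R(\Omega)=w_*\Big(\prod_i\psi_i^{a_i}ev_i^*(\gamma_i)\cap[\mathcal R_1]^{vir}\Big).
\end{equation}

From now on $s\geq1$. The symmetric group $\mathfrak S_N$ permutes each set $\{x_{i1},\ldots,x_{iN}\}$, and $G$ acts by translating $r$. Since $NG=0$, both actions preserve all $w_i$. So $w$ descends to
\[\X=[\mathcal R_N/(\mathfrak S_N^{\,n}\times G)].\]
A point of $I\X$ is a point of $\X$ together with an automorphism $h$ of $(C,f)$ which preserves each of the $n$ sets of markings and satisfies
\[r\circ h=r+g\quad\text{for some }g\in G.\]
Let $\mathcal I\subset I\X$ be the open and closed substack where $g$ generates $G$ and $h^N=1$.

\begin{lemma}\label{sector}
There is a proper \'etale morphism $\pi:\mathcal I\to\mathcal R_1\times_SS_N$ of degree $N-N/p$, with the following properties.
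\begin{itemize}
\item[(1)] $w|_{\mathcal I}=\hphi\circ w\circ\pi$.
\item[(2)] $[\mathcal I]^{vir}$ is the pull-back of $[\mathcal R_1]^{vir}$.
\item[(3)] On $\mathcal I$, the degree zero term of $\tch(\lambda_{-1}(T^m)^\vee)$ is $N^v$.
\end{itemize}
\end{lemma}
\begin{proof}
On $\mathcal I$, the group $\langle h\rangle\cong\Z/N$ acts freely on $C$, and each set of markings is one orbit. So $\nu:C\to C'=C/\langle h\rangle$ is \'etale, and we get an $n$-pointed stable map $(C',x',f')$ of class $\beta$. The map $r$ descends to a degree one map $r':C'\to A/G=E$. Let $g_0$ be the sum of all elements of $G$. Then
\[w_i=N\,r(x_{i1})+g_0=\hphi\big(r'(x'_i)\big)+g_0.\]
Put $t=r'(x'_1)$, and define $\pi$ by the tuple $(b,C',x',f',r'-t)$. Since $w_1=0$, we have $\hphi(t)=-g_0$, and (1) follows.

Conversely, take a family in $\mathcal R_1\times_SS_N$, a generator $g$ of $G$, and $t\in\hphi^{-1}(-g_0)$. These determine $r'$. We recover $C=C'\times_EA$, with $h$ the translation by $g$. An isomorphism between two such data has exactly $N$ lifts to $\mathcal I$, which differ by powers of $h$. So $\mathcal I$ is a $\Z/N$-gerbe over the cover of $\mathcal R_1\times_SS_N$ parametrizing the pairs $(g,t)$. This cover has degree $(N-N/p)N$, which gives the degree of $\pi$.

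The virtual tangent complex of $\X$ is the cone of
\[R\mathrm{Hom}\big(\Omega_C(\textstyle\sum x_{ij}),\mathcal O_C\big)\longrightarrow R\mathrm{Hom}(f^*\Omega_X,\mathcal O_C).\]
The map $f^*\Omega_X\to\Omega_C(\sum x_{ij})$ is pulled back from $C'$. Also $\nu_*\mathcal O_C=\bigoplus_{\zeta^N=1}L_\zeta$, where the $L_\zeta$ are torsion line bundles. So the $\zeta$-eigenspace of $h$ is the corresponding cone on $C'$ with coefficients in $L_\zeta$. For $\zeta=1$, this is the obstruction theory of $\mathcal R_1$, which proves (2). By Riemann-Roch, every eigenspace has virtual rank $v$. Since $\prod_{\zeta\neq1}(1-\zeta^{-1})=N$, we obtain (3).
\end{proof}

Next, we construct three classes in $K^0(\X)$. The first two remove the components of $I\X$ outside $\mathcal I$, and the third carries the insertions.

The subgroup $pG\subset G$ defines an \'etale cover $\varpi$ of $\X$ of degree $p$. Put $\vartheta=p[\mathcal O]-[\varpi_*\mathcal O]$. The automorphism $h$ permutes the sheets cyclically if $g$ generates $G$, and fixes them otherwise. The eigenbundles of $\varpi_*\mathcal O$ become trivial on a finite \'etale cover. So
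\begin{equation}\label{theta}
\tch(\vartheta)=\begin{cases}p,&\text{if }g\text{ generates }G,\\0,&\text{otherwise}.\end{cases}
\end{equation}

If $g$ generates $G$, then $h^N$ may still act nontrivially on the tails. We need to remove these components at a cost which does not grow with $N$.

\begin{lemma}\label{cut}
There are an integer $\varepsilon_0\neq0$, independent of $N$, and a class $\varepsilon\in K^0(\X)$ with the following properties.
\begin{itemize}
\item[(1)] On $\mathcal I$, the degree zero term of $\tch(\varepsilon)$ is $\varepsilon_0$.
\item[(2)] On the components of $I\X$ where $g$ generates $G$ and $h^N\neq1$, the class $\tch(\varepsilon)$ acts as zero on Chow groups.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a very ample line bundle $H$ on $X$ and put $d=H\cdot\beta$. Throughout the proof, $g$ generates $G$.

We first obtain two uniform bounds. The automorphism $h$ permutes the tails in orbits of length $N$. So each tail has degree at most $d$, and it carries at most one point from each set of markings. Thus each tail is a genus zero stable map of degree at most $d$ with at most $n+1$ markings. The automorphism $h^N$ is the identity on the core and restricts to an automorphism of each of these stable maps. They form a bounded family, so the order of $h^N$ divides an integer $e$ independent of $N$.

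Moreover, the special points of the core form at most $n+d$ orbits. The point of $\X$ is determined, up to finitely many choices, by $b$, by one point in each orbit, and by the tails attached at these points. So the components of $I\X$ under consideration have dimension at most some $d_0$ independent of $N$.

Now consider
\[\mathcal L=\Big(\omega_C\big(\textstyle\sum x_{ij}\big)\otimes f^*H^{3}\Big)^{3}.\]
By stability, it has degree at least $3$ on each component of $C$. Since $C$ is a smooth elliptic curve with rational trees attached, $\mathcal L$ is very ample and $H^1(C,\mathcal L)=0$. So the spaces $H^0(C,\mathcal L)$ form a vector bundle $\mathcal V$ on $\X$ of rank $Nm$, where $m=3n+9d$. All stabilizers act faithfully on $\mathcal V$.

If $N\nmid j$, then $h^j$ has no fixed point on $C$. By the Lefschetz formula \cite{BFQ}, its trace on $\mathcal V$ is zero. So $\det(1-yh\,|\,\mathcal V)$ is a polynomial in $y^N$, say
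\[\det(1-yh\,|\,\mathcal V)=\prod_{a=1}^m(1-u_ay^N).\]
The $u_a$ are the eigenvalues of $h^N$, so $u_a^e=1$. Taking the coefficient of $y^N$ in the inverse series, we get
\[\mathrm{tr}(h\,|\,\Sym^N\mathcal V)=u_1+\cdots+u_m.\]
By faithfulness, this sum equals $m$ if and only if $h^N=1$.

The sums of $m$ roots of unity of order dividing $e$, other than $m$ itself, form a finite Galois stable set. Choose $P\in\Z[y]$ vanishing on this set, with $P(m)\neq0$. Put
\[\varepsilon=P(\Sym^N\mathcal V)^{d_0+1},\qquad\varepsilon_0=P(m)^{d_0+1}.\]
Then (1) holds. If $h^N\neq1$, then $\tch(\varepsilon)$ only has terms of degree greater than $d_0$, which gives (2).
\end{proof}

After replacing each $\gamma_i$ by a multiple, we can choose $\Z/2$-graded vector bundles $B_i$ on $X$ with $\ch(B_i)=\gamma_i+(\text{higher terms})$. On $\mathcal R_N$, put
\[T_{ij}=ev_{ij}^*B_i\otimes(\mathbb L_{ij}-\mathcal O)^{a_i},\]
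where $\mathbb L_{ij}$ is the cotangent line at $x_{ij}$ and $-\mathcal O$ is placed in odd degree. For $N=1$ we write $T_i$. With the usual sign rule, $\mathcal T=\bigotimes_{i,j}T_{ij}$ descends to $\X$.

On $\mathcal I$, the \'etale map $\nu$ identifies each $T_{ij}$ with the pull-back of $T_i$. So on the finite \'etale cover which labels the markings, $\mathcal T=\bigotimes_iT_i^{\otimes N}$, and $h$ acts on each tensor power by an $N$-cycle. The trace of an $N$-cycle on the $N$th tensor power is the $N$th Adams operation \cite{At}, which multiplies $\ch_j$ by $N^j$. Hence on $\mathcal I$,
\begin{equation}\label{ins}
\tch(\mathcal T)=N^{\sum c_i}\,\pi^*\Big(\prod_i\psi_i^{a_i}ev_i^*(\gamma_i)\Big)+(\text{higher terms}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}]
The stack $\X$ and the three classes are defined over $K$. So we have a class
\[\Theta=w_*(\vartheta\otimes\varepsilon\otimes\mathcal T\otimes\mathcal O^{vir})\in K^0(W_N)\]
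over $K$. We compute its Chern character over $\C$. Formula (\ref{KRR}) applies, since $\mathcal V$ is faithful and coarse spaces of stable maps are projective.

By (\ref{theta}) and Lemma \ref{cut}, only $\mathcal I$ contributes. By Lemma \ref{sector}, (\ref{ins}) and (\ref{ROmega}), the right hand side of (\ref{KRR}) has no term of dimension greater than $D$, and its term of dimension $D$ is
\[p\cdot\varepsilon_0\cdot\Big(N-\frac Np\Big)\cdot\frac{N^{\sum c_i}}{N^v}\cdot\hphi_*R(\Omega).\]
So $\ch_j(\Theta)=0$ for $j<c$, and
\begin{equation}\label{key}
\ch_c(\Theta)=(p-1)\,\varepsilon_0\,N^{1-D}\,\hphi_*R(\Omega).
\end{equation}
Both sides are defined over $K$, so the equality holds over $K$. The class $c!\,\ch_c(\Theta)$ is an integral polynomial in the rank and the Chern classes of $\Theta$. Therefore $\kappa=c!\,(p-1)\,\varepsilon_0$ satisfies Definition \ref{adm}.
\end{proof}

We also need the corresponding fact for tautological cycles.

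\begin{lemma}\label{tautadm}
If $z$ is tautological of dimension $D$, then $R(z)$ is admissible.
\end{lemma}
\begin{proof}
Admissible classes form a $\Q$-vector space, so we may assume that $z$ is a stratum. Then $R(z)$ is zero or a multiple of a partial diagonal $E^{D-1}\subset E^{n-1}$, on which some coordinates agree or vanish. The isogeny maps this diagonal onto $A^{D-1}$ with degree $N^{D-1}$.
\end{proof}

\subsection{Part II}
We first show that a nonzero cohomology class cannot become arbitrarily divisible under the maps $\alpha_N$.

\begin{lemma}\label{ihara}
Let $x\in H_{k,1}$. Suppose that for every $e$ there is $N=p^s$ with $\alpha_N(x)\in p^e\Lambda_{k,N}$. Then $x=0$.
\end{lemma}
\begin{proof}
Identify $V=\Sym^k\Z_p^2$ with the binary forms of degree $k$, so that $H_{k,1}=H^1(\Gamma,V)\otimes\Q_p$. After scaling, $x$ is represented by a cocycle $x:\Gamma\to V$.

Fix $e$ and choose $N$ as in the statement. In suitable bases, $\hphi$ acts on homology by $\mathrm{diag}(1,N)$. So $\alpha_N(x)$ is represented by the restriction of $\sigma\circ x$ to the fundamental group of $S_N(\C)$, where $(\sigma u)(y_1,y_2)=u(y_1,Ny_2)$. By assumption, on this subgroup we have
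\[\sigma x(\gamma)\in(\sigma\gamma\sigma^{-1}-1)u+p^eV\]
for some fixed $u\in V\otimes\Q_p$.

Let $\Gamma'=\Gamma\cap\Gamma(p^M)$, where $M\geq\max(e,s)$ is so large that $(\sigma\gamma\sigma^{-1}-1)u\in p^eV$ for all $\gamma\in\Gamma'$. Evaluating the forms at $(1,0)$, we get
\[x(\gamma)(1,0)\equiv0\pmod{p^e}\quad\text{for all }\gamma\in\Gamma'.\]
The subgroup $\Gamma'$ is normal. For $\gamma\in\Gamma'$ and $\delta\in\Gamma$, the cocycle identity gives
\[x(\delta\gamma\delta^{-1})=\delta x(\gamma)+(1-\delta\gamma\delta^{-1})x(\delta)\equiv\delta x(\gamma)\pmod{p^e}.\]
So $(\delta x(\gamma))(1,0)\equiv0$ for all $\delta\in\Gamma$, and by density for all $\delta\in SL_2(\Z_p)$. In particular $x(\gamma)(1,j)\equiv0\pmod{p^e}$ for $j=0,\ldots,k$. By interpolation, $k!\,x(\gamma)\in p^eV$ for all $\gamma\in\Gamma'$.

Since $e$ is arbitrary and $x(\delta\gamma)=x(\delta)+\delta x(\gamma)$, the cocycle $x$ is uniformly continuous for the $p$-adic topology on $\Gamma$. So it extends to a continuous cocycle on $SL_2(\Z_p)$. Every continuous finite dimensional $\Q_p$-representation of $SL_2(\Z_p)$ is semisimple, because this is a compact $p$-adic Lie group with semisimple Lie algebra. Hence $x$ is a coboundary in $V\otimes\Q_p$.
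\end{proof}

Next, we pass to Galois cohomology.

\begin{lemma}\label{galois}
Let $k\geq4$ be even and $a\in H^1(K,H_{k,1})$. Suppose that there is an integer $\kappa\neq0$ such that $\kappa N^{1-k/2}\alpha_N(a)$ lies in the image of $H^1(K,\Lambda_{k,N})$ for all $N=p^s$ with $s\geq1$. Then $a=0$.
\end{lemma}
\begin{proof}
On each $H_{k,N}$, put
\[U=\ell-F^{-1},\qquad\eta=U(F-1)=\ell F+F^{-1}-\ell-1.\]
Both operators preserve $\Lambda_{k,N}$. By (M1) and (M2), $\eta$ is invertible on $H_{k,N}$ and commutes with $\Gal_K$. For a cocycle $a:\Gal_K\to H_{k,N}$, define
\[\widetilde a(\tau)=\eta\,a(\tau)-(\tau-1)\,U\,a(F).\]
If $a(\tau)=(\tau-1)u$, then $\widetilde a(\tau)=\eta(\tau-1)u-(\tau-1)\eta u=0$. So the function $\widetilde a$ depends only on the cohomology class of $a$. It takes values in $\Lambda_{k,N}$ if this class comes from $H^1(K,\Lambda_{k,N})$. The construction commutes with $\alpha_N$.

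Now let $a$ be as in the statement. For each $\tau\in\Gal_K$, we obtain
\[\alpha_N\big(\widetilde a(\tau)\big)\in\kappa^{-1}N^{k/2-1}\Lambda_{k,N}\quad\text{for all }N=p^s,\ s\geq 1.\]
Since $k/2-1>0$, Lemma \ref{ihara} gives $\widetilde a(\tau)=0$. So $\eta a$ is a coboundary, and hence so is $a$.
\end{proof}

The following lemma is proven in Appendix A. Here $\delta$ runs through homogeneous bases of the groups $\CH^*(\Mb_{0,|I|+1})$.

\begin{lemma}\label{detect}
The maps $\partial_{I,\delta}$, together with the maps $\pr_\iota\circ R$ for $k_\iota\geq4$, are jointly injective on $H^{2c-1}(\Mb_{1,n,\overline K},\Q_p(c))$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $D=n-c$, and let $y_N$ be an integral cycle representing $\kappa N^{1-D}\hphi_*R(z)$. Since $z$ is homologically trivial, the class of $y_N$ in $H^{2c}(W_{N,\overline K},\Z_p(c))$ is torsion. By (L1), the class of $2y_N$ vanishes. So $\AJ(2y_N)$ is defined with coefficients in $\Z_p$.

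Put $a_\iota=\pr_\iota R(\AJ(z))\in H^1(K,H_{k_\iota,1})$. By (\ref{scale}),
\[\pr_\iota\AJ(2y_N)=2\kappa\,N^{1-D}N^{D-k_\iota/2}\,\alpha_N(a_\iota)=2\kappa\,N^{1-k_\iota/2}\,\alpha_N(a_\iota).\]
The left hand side comes from $H^1(K,\Lambda_{k_\iota,N})$. By Lemma \ref{galois}, $a_\iota=0$ whenever $k_\iota\geq4$. By assumption, $\partial_{I,\delta}\AJ(z)=0$ for all $I$ and $\delta$.

It remains to check that the injection of Lemma \ref{detect} stays injective on $H^1(K,-)$. The targets of the $\partial_{I,\delta}$ are pure of weight $-1$, and the other targets are described by (M1). So $F$ does not have the eigenvalue $1$ on the cokernel, and the cokernel has no $\Gal_K$-invariants. The long exact sequence now gives $\AJ(z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $n$, for all curve classes and insertions at once. Put $z=\Omega-\Omega^{taut}$. By Theorem \ref{thmA} and Lemma \ref{tautadm}, $R(z)$ is admissible.

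By Lemma \ref{split} and the uniqueness of tautological representatives, $\partial_{I,\delta}(z)$ is a sum of cycles $\Omega'-(\Omega')^{taut}$ with fewer markings. So $\partial_{I,\delta}\AJ(z)=0$ by induction. For $n=1$ there is no $I$ to consider. The cohomology of $\Mb_{0,m}$ is spanned by algebraic cycles \cite{Ke}. Hence $\xi_I^*\AJ(z)=0$ by the K\"unneth formula. The pull-back of $\AJ(z)$ to $\Mb_{0,n+2}$ also vanishes, since this space has no odd cohomology. Theorem \ref{thmB} gives $\AJ(z)=0$.

Now let $K$ be a number field. With coefficients in $\Q_p$, the spectral sequence (\ref{HS}) vanishes for $i\geq3$. So the continuous class of $z$ lies in the last step of the filtration, which is a quotient of $H^2(K,H^{2c-2}(\Mb_{1,n,\overline K},\Q_p(c)))$.

Let $\{e_a\}$ and $\{e^a\}$ be dual bases of the tautological ring. The correspondence $\Pi=\sum_ae_a\times e^a$ acts as the identity on even cohomology, and therefore fixes the continuous class of $z$. On the other hand, $\Pi(z)=\sum_a\deg(z\cdot e_a)\,e^a=0$ in the Chow ring. So the continuous class of $z$ is zero.
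\end{proof}

\section{Further discussion}\label{further}
The exponent in Definition \ref{adm} cannot be improved. If $X$ is a point and all insertions are $1$, then $D=n$, $R(\Omega)=[W]$ and $N^{1-D}\hphi_*[W]=[W_N]$.

This example also gives a check of (\ref{key}). The tails have no automorphisms, so we may take $\varepsilon=1$. The coarse space of $[\mathcal R_N/\mathfrak S_N^{\,n}]$ has quotient singularities, and it is birational over $W_N$ to a fiber product of $\mathbb P^{N-1}$-bundles. So its structure sheaf pushes forward to $\mathcal O_{W_N}$ with trivial $G$-action. This gives $\Theta=(p-1)[\mathcal O_{W_N}]$, in agreement with (\ref{key}).

It is essential that each insertion in (\ref{GW}) involves only one marking. Let $X$ be an elliptic curve and $\beta=[X]$. Insertions from $\CH^*(X^n)$ would produce every cycle pulled back from $X^{n-1}$ to the fiber of $\Mb_{1,n}$ over $X$, including the Heegner cycles. In our proof, the product form is used in the construction of $\mathcal T$.

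Finally, the argument is special to genus one, since it compares a curve with its unramified covers inside the same moduli space. We make no claim for $g\geq2$. It also gives no information on the complex Abel-Jacobi invariant of $\Omega-\Omega^{taut}$, because the intermediate Jacobian is a divisible group.

\section{Appendix A}
Here we prove Lemma \ref{detect}. We may work over $\C$ with rational singular cohomology. Put $j=2c-1$, and let $x\in H^j(\Mb_{1,n})$ be killed by all the maps in the lemma.

By \cite{Ke} and the K\"unneth formula, $x$ pulls back to zero under the gluing map of each boundary divisor. Since $H^j(\Mb_{1,n})$ is pure, $x$ then restricts to zero on the boundary itself (\cite{De3}, Proposition 8.2.5). So $x$ is the image of a class $x_c\in H^j_c(\M_{1,n})$.

Let $\mathcal W$ be the $(n-1)$st fiber power of the universal curve over $\M_{1,1}$. It contains $\M_{1,n}$ as an open substack, and $R(x)$ is the image of $x_c$ under
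\begin{equation}\label{chain}
H^j_c(\M_{1,n})\longrightarrow H^j_c(\mathcal W)\longrightarrow H^j(\mathcal W)\longrightarrow H^j(W).
\end{equation}
The kernel of the first map comes from $H^{j-1}_c$ of the complement, so it has weights less than $j$. The last map is injective, since $W\to\mathcal W$ is finite \'etale.

Let $\mathbb V$ be the standard local system of weight one on $\M_{1,1}$. Its odd symmetric powers have no cohomology. As $j$ is odd, the middle map of (\ref{chain}) is therefore a direct sum of Tate twists of the maps
\[H^1_c(\M_{1,1},\Sym^{k_\iota}\mathbb V)\longrightarrow H^1(\M_{1,1},\Sym^{k_\iota}\mathbb V).\]
The kernel of such a map comes from the cusp and has weight $0<k_\iota+1$. So the middle map of (\ref{chain}) also has a kernel of weights less than $j$. The image is the parabolic cohomology. It vanishes for $k_\iota<10$, because $SL_2(\Z)$ has no cusp forms of weight less than $12$.

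Thus $\pr_\iota R(x)=0$ for $k_\iota<4$ as well, and $R(x)=0$. It follows that $x_c$ lies in the part of weights less than $j$. Its image $x$ in the pure Hodge structure $H^j(\Mb_{1,n})$ is therefore zero. \qed

\end{document}
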